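# Parseval wavelet frames on Riemannian manifolds: a short proof by commuting reflections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bownik, Dziedziul and Kamont proved that every Riemannian manifold carries smooth Parseval wavelet frames. Their construction also gives unconditional frames in $L^p$, and on compact manifolds it characterizes the Triebel–Lizorkin and Besov spaces. It rests on a decomposition of the identity into smooth orthogonal projections, which they obtained in a separate long paper by Morse theory and induction on the dimension. We give a short proof of the whole result, including that decomposition. The idea is to choose reflections across hypersurfaces in general position so that they commute. The associated Coifman–Meyer projections then commute, and can be made disjoint in the same way as sets.

## 1. Introduction

Wavelet-type systems on manifolds go back to Ciesielski and Figiel [4]. Geller and Mayeli [7] constructed nearly tight frames on compact manifolds, and Geller and Pesenson [8] constructed Parseval frames on compact homogeneous manifolds. Coulhon, Kerkyacharian and Petrushev [6] worked under doubling and heat kernel assumptions. Wavelet frames built from charts appear in Skrzypczak [10] and Triebel [14].

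The most general result is that of Bownik, Dziedziul and Kamont [3]. It needs no geometric hypothesis and allows $C^\infty$ frame elements. Theirs is the only proof I know. It has three parts.

1. The identity is decomposed into smooth localized projections. This is the main theorem of [2], and its proof occupies most of that paper. One slices the manifold by a Morse function, decomposes the level sets by induction on the dimension, lifts these decompositions, and treats the critical points separately.
2. A local frame is built on a cube. In the $C^\infty$ case it has infinitely many elements at each scale, and a separate argument [3, §7] is needed to absorb the surplus coefficients.
3. The local frame is transferred to the manifold.

**What is new** is the proof, chiefly that of part 1.

* Our projections are given by the formula $P_n=Q_n\prod_{i<n}(\mathrm{Id}-Q_i)$, where each $Q_i$ involves a single reflection. There is no Morse theory, no induction on the dimension and no lifting. The formula also gives the overlap bound $d+1$ in dimension $d$.
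* In part 2 we periodize the wavelets rather than the coefficient norm. This leaves finitely many elements at each scale and removes the absorption argument. It also makes synthesis bounded without the extra decay condition of [3, Remark 6.4].

No result of [2] or [3] is used. We need only Sard's theorem, flows of vector fields, and textbook facts about function spaces that [3] also uses.

Several ingredients are classical. The projection attached to one reflection is due to Coifman and Meyer [5], and periodized wavelets are due to Meyer [9]. Lemma 4 is a two-sided relative of the existence of compatible collars on a manifold with corners; compare [1, §1]. We prove it directly, by averaging.

## 2. Statements

Let $M$ be a connected $d$-dimensional Riemannian manifold without boundary, not necessarily complete. Write $\langle f,g\rangle=\int f\bar g$ and $1/p+1/p'=1$. Let $J\Phi$ denote the absolute Jacobian of a diffeomorphism $\Phi$ with respect to the Riemannian or Lebesgue measures.

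### Projections

A *simple H-operator* (Hestenes operator) is a map $f\mapsto\varphi\cdot(f\circ\Phi)$. Here $\Phi:V\to V'$ is a diffeomorphism, each of $V,V'$ is open in $M$ or in $\mathbb R^d$, and $\varphi\in C_c^\infty(V)$ is real. An *H-operator* is a finite sum of simple ones. It is *localized on* $U$ if all the sets $V,V'$ can be taken inside $U$.

Products and adjoints of simple H-operators are simple: the maps $\Phi$ are composed or inverted. In particular, a product whose first and last factors are localized on $U$ is localized on $U$. H-operators preserve $C^m$ and act on distributions by duality.

**Theorem 1.** *Let $\mathcal U$ be a cover of $M$ by precompact open sets. There are distinct $U_1,U_2,\ldots\in\mathcal U$, finitely many if $M$ is compact, and H-operators $P_n^{(p)}$ localized on $U_n$, for $1\le p\le\infty$, with the following properties.*

1. *$P_n^{(p)}P_k^{(p)}=\delta_{nk}P_n^{(p)}$ and $(P_n^{(p)})^*=P_n^{(p')}$.*
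2. *The functions $P_n^{(p)}f$ are supported in a fixed locally finite family of compact sets. At each point at most $d+1$ of them are nonzero.*
3. *If $p<\infty$ and $f\in L^p(M)$, then $f=\sum_nP_n^{(p)}f$ unconditionally in $L^p(M)$, and*
$$(d+1)^{1-p}\|f\|_p^p\le\sum_n\|P_n^{(p)}f\|_p^p\le(d+1)2^{dp}\|f\|_p^p .$$

### Local frames

The letter $A$ stands for a Triebel–Lizorkin space $F^s_{p,q}$ or a Besov space $B^s_{p,q}$, where $s\in\mathbb R$, $0<p<\infty$ and $0<q\le\infty$. The letter $a$ stands for the matching sequence space. If each index $\mu$ has a level $j_\mu\in\mathbb N_0$ and a set $S_\mu$ in $\mathbb R^d$ or $M$, its quasi-norm is

$$\|c\|_{f^s_{p,q}}=\Big\|\Big(\sum_\mu\big(2^{j_\mu(s+d/2)}|c_\mu|\mathbf 1_{S_\mu}\big)^q\Big)^{1/q}\Big\|_p,$$

$$\|c\|_{b^s_{p,q}}=\Big(\sum_j2^{j(s+d/2-d/p)q}\Big(\sum_{j_\mu=j}|c_\mu|^p\Big)^{q/p}\Big)^{1/q},$$

with suprema when $q=\infty$. A series is *$A$-convergent* if it converges unconditionally in $A$ when $q<\infty$, and unconditionally in $A^{s-\delta}_{p,\infty}$ for every $\delta>0$ when $q=\infty$.

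Fix $m\in\mathbb N\cup\{\infty\}$, $j_0\in\mathbb N_0$ and $0<\varepsilon<1/2$. Call $A$ *admissible* if $m>\max(s,\tau-s)$, where $\tau=d\max(1/p-1,1/q-1,0)$ for $F^s_{p,q}$ and $\tau=d\max(1/p-1,0)$ for $B^s_{p,q}$. Put $D=(-1,1)^d$ and $D_\varepsilon=(1+\varepsilon)D$.

A *local frame of smoothness $m$* is a countable family $g_\mu\in C_c^m(D_\varepsilon)$, with levels $j_\mu\ge j_0$ and cubes $S_\mu\subset[-1,1]^d$ of side $2^{-j_\mu}/\lambda$ for a fixed $\lambda$, which has the following property. For every admissible $A$ and every $u\in A(\mathbb R^d)$ supported in $D$,

$$u=\sum_\mu\langle u,g_\mu\rangle g_\mu\quad(A\text{-convergent}),\qquad \|u\|_A\asymp\|(\langle u,g_\mu\rangle)_\mu\|_a. \tag{1}$$

This includes the local frames constructed in [3, §4].

**Proposition 2.** *Periodized Meyer wavelets, multiplied by a cutoff function, form a local frame of smoothness $\infty$, and hence of every smoothness $m$. For this frame, $c\mapsto\sum c_\mu g_\mu$ is bounded from $a$ to $A(\mathbb R^d)$ for every $A$.*

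### The main theorem

Take any family of charts $\kappa_x$ mapping open sets $V_x\subset M$ onto $B(0,3\sqrt d)$, such that the sets $\Omega_x=\kappa_x^{-1}(B(0,1))$ cover $M$. In [3] these are rescaled normal coordinates, so that the $\Omega_x$ are geodesic balls. Put

$$T_x^{(p)}u=(J\kappa_x)^{1/p}\,u\circ\kappa_x .$$

By change of variables, $T_x^{(p)}$ is an isometry of $L^p(B(0,3\sqrt d))$ onto $L^p(V_x)$, and $\langle T_x^{(p)}u,T_x^{(p')}v\rangle=\langle u,v\rangle$. Functions are always extended by zero.

Let $P_x^{(p)}$, $x\in X$, be the countably many projections that Theorem 1 gives for the cover $\{\Omega_x\}$. For any local frame $(g_\mu)$ of smoothness $m$, define

$$\psi^{(p)}_{x,\mu}=P_x^{(p)}T_x^{(p)}g_\mu\in C_c^m(\Omega_x).$$

Give the index $(x,\mu)$ the level $j_\mu$ and the set $S_{x,\mu}=\kappa_x^{-1}(S_\mu)$.

**Theorem 3.**

**(a)** *The family $(\psi^{(2)}_{x,\mu})$ is a Parseval frame: $\|f\|_2^2=\sum_{x,\mu}|\langle f,\psi^{(2)}_{x,\mu}\rangle|^2$ for all $f\in L^2(M)$.*

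**(b)** *Let $1<p<\infty$, $f\in L^p(M)$ and $c_{x,\mu}=\langle f,\psi^{(p')}_{x,\mu}\rangle$. Then $f=\sum_{x,\mu}c_{x,\mu}\psi^{(p)}_{x,\mu}$ unconditionally in $L^p(M)$, and*

$$\|f\|_p^p\asymp\sum_x\Big\|\Big(\sum_\mu2^{j_\mu d}\,\big|c_{x,\mu}\,T_x^{(p)}\mathbf 1_{S_\mu}\big|^2\Big)^{1/2}\Big\|_p^p. \tag{2}$$

*If $M$ has bounded geometry, the charts can be chosen so that also $\|f\|_p\asymp\|c\|_{f^0_{p,2}}$.*

**(c)** *Let $M$ be compact, $A$ admissible, $f\in A(M)$ and $c_{x,\mu}=\langle f,\psi^{(2)}_{x,\mu}\rangle$. Then*

$$f=\sum_{x,\mu}c_{x,\mu}\psi^{(2)}_{x,\mu}\quad(A\text{-convergent}),\qquad\|f\|_{A(M)}\asymp\|c\|_a .$$

*For the local frame of Proposition 2, the map $b\mapsto\sum b_{x,\mu}\psi^{(2)}_{x,\mu}$ is moreover bounded from $a$ to $A(M)$.*

In the numbering of the arXiv version of [3], part (a) is Corollary 5.5. Part (b), applied to $p$ and $p'$, gives Theorems 5.4 and 5.9. Part (c) contains Theorems 6.3 and 6.5.

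## 3. Proof of Theorem 1

### Step 1. Hypersurfaces in general position

Take a smooth partition of unity subordinate to $\mathcal U$, and list its nonzero members as $\alpha_i\in C_c^\infty(U_i)$, $i=1,2,\dots$. The supports $K_i$ are compact and locally finite, so each meets only finitely many others.

By Sard's theorem, almost every choice of numbers $t_i\in(0,2^{-i-1})$ has the following property: for every finite nonempty $I$, the point $(t_i)_{i\in I}$ is a regular value of $(\alpha_i)_{i\in I}$. Fix such a choice. By compactness there is $0<\gamma_I<\min_{i\in I}t_i$ such that the $d\alpha_i$, $i\in I$, are linearly independent wherever $|\alpha_i-t_i|\le\gamma_I$ for all $i\in I$.

Let $\gamma_i$ be the least $\gamma_I$ over the finitely many $I\ni i$ with $\bigcap_{j\in I}K_j\neq\emptyset$. The functions $h_i=2(\alpha_i-t_i)/\gamma_i$ have three properties.

* **(H1)** The set $\{h_i\ge-2\}$ is a compact subset of $K_i$.
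* **(H2)** At each point some $h_i>2$. Indeed, $\sum\alpha_i=1$ forces $\alpha_i\ge2^{-i}>t_i+\gamma_i$ for some $i$.
* **(H3)** At each point, the differentials of those $h_i$ with $|h_i|\le2$ are linearly independent. In particular there are at most $d$ such indices.

### Step 2. Commuting reflections

Put $N_i^r=\{|h_i|<r\}$ and $[t]_r=\max(-r,\min(t,r))$. An *$i$-th reflection of width $r$* is a smooth involution $\sigma_i$ of $N_i^r$ such that

$$h_i\circ\sigma_i=-h_i,\qquad [h_j]_r\circ\sigma_i=[h_j]_r\quad\text{for all }j\ne i .$$

It maps $N_i^r\cap N_j^{r'}$ to itself for all $j$ and all $r'\le r$. It restricts to a reflection of any smaller width.

**Lemma 4.** *There are reflections $\sigma_1,\sigma_2,\dots$ of width $1$ with $\sigma_i\sigma_j=\sigma_j\sigma_i$ on $N_i^1\cap N_j^1$.*

*Proof.* Let $n\ge1$, $r=1+1/n$ and $r'=1+1/(n+1)$. Suppose that $\sigma_1,\dots,\sigma_{n-1}$ are commuting reflections of width $r$. We construct $\sigma_n$ so that $\sigma_1,\dots,\sigma_n$ commute after restriction to width $r'$. All these widths exceed $1$, so the lemma follows by induction.

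On $N=N_n^r$ there is a vector field $Y$ with

$$Yh_j=\delta_{jn}\quad\text{on }N\cap N_j^r,\ \text{ for every }j. \tag{3}$$

Indeed, by (H3) the functions $h_j$ with $|h_j(y)|\le2$ are part of a coordinate system near any $y\in N$. By (H1) and local finiteness, a small neighbourhood of $y$ meets no other $N_j^r$. So $\partial/\partial h_n$ solves (3) near $y$, and a partition of unity glues these local solutions.

Next we make $Y$ invariant. Take $\chi\in C_c^\infty(-r,r)$ equal to $1/2$ on $[-r',r']$. For $i=1,\dots,n-1$ in turn, replace $Y$ by

$$Y+\chi(h_i)\,(\sigma_i^*Y-Y),$$

where the correction is zero outside $N_i^r$. This replacement has three properties.

* It preserves (3). On $N\cap N_i^r\cap N_j^r$ we have $(\sigma_i^*Y)h_j=(Y(h_j\circ\sigma_i))\circ\sigma_i=\pm\delta_{jn}$. The minus sign occurs only for $j=i$, when $\delta_{jn}=0$.
* It makes $Y$ invariant under $\sigma_i$ on $N\cap N_i^{r'}$, where the new field is $(Y+\sigma_i^*Y)/2$.
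* For $k<i$, it keeps the invariance under $\sigma_k$ on $N\cap N_k^{r'}$, because $\sigma_k$ commutes with $\sigma_i$ and preserves $\chi(h_i)$.

Let $\phi_t$ be the flow of the final field. Then $h_n(\phi_ty)=h_n(y)+t$. The sets $\{|h_n|\le c\}$, $c<r$, are compact, so $\phi_ty$ is defined whenever $|h_n(y)+t|<r$. For $j\neq n$, the derivative of $h_j$ along an orbit vanishes wherever $|h_j|<r$. Hence $[h_j]_r$ is constant on orbits. Define

$$\sigma_n(y)=\phi_{-2h_n(y)}(y).$$

Then $h_n\circ\sigma_n=-h_n$, and therefore $\sigma_n^2=\mathrm{id}$. Thus $\sigma_n$ is a reflection.

Finally, let $i<n$. An orbit starting in $N\cap N_i^{r'}$ stays there, and on that set $\sigma_i$ preserves both $Y$ and $h_n$. So $\sigma_i$ commutes there with the flow, and hence with $\sigma_n$. ∎

### Step 3. The projections

Extend $\sigma_i$ by the identity, and $J\sigma_i$ by $1$, outside $N_i^1$. The extended maps commute on all of $M$, because each preserves every $N_j^1$. Put

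$$R_if=(J\sigma_i)^{1/p}f\circ\sigma_i .$$

By the chain rule and change of variables, the $R_i$ are commuting isometric involutions of $L^p(M)$, and $(R_i^{(p)})^*=R_i^{(p')}$.

Fix a smooth odd function $\theta:\mathbb R\to\mathbb R$ equal to $\pi/2$ on $[1/2,\infty)$. Put $\theta_i=\theta\circ h_i$ and define

$$W_i=\sin\theta_i+(\cos\theta_i)R_i,\qquad Q_i=\tfrac12(\mathrm{Id}+W_i),\qquad P_n=Q_n\prod_{i<n}(\mathrm{Id}-Q_i).$$

On $N_i^1$ we have $\theta_i\circ\sigma_i=-\theta_i$, and elsewhere $\cos\theta_i=0$. Therefore $W_i^2=\mathrm{Id}$ and $(W_i^{(p)})^*=W_i^{(p')}$. For $j\ne i$ we have $\theta_j\circ\sigma_i=\theta_j$, so the $W_i$ commute. Thus the $Q_i$ are commuting projections, which gives property 1.

The function $1+\sin\theta_i$ is supported in $K_i$, and $\cos\theta_i$ has compact support in $N_i^1\subset K_i$. So $Q_i$ is an H-operator localized on $U_i$. Expanding $P_n=P_nQ_n$ writes $P_n$ as a signed sum of products of $Q$'s that begin and end with $Q_n$. Hence $P_n$ is an H-operator localized on $U_n$, and $P_nf$ is supported in $K_n$.

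Partition $M$ into countably many Borel cells by recording, for each $i$, whether $h_i\le-1$, $|h_i|<1$ or $h_i\ge1$. Every $\sigma_i$ preserves every cell $Z$, so all our operators commute with $\mathbf 1_Z$. On functions on $Z$, we have $Q_i=0$ in the first case and $Q_i=\mathrm{Id}$ in the third. By (H3), the middle case occurs for at most $d$ indices. By (H2), there is a least index $n_0$ in the third case.

Consequently $P_n$ vanishes on $Z$ unless $n=n_0$ or $n$ is a middle index below $n_0$. This proves property 2. Also, on $Z$,

$$\sum_nP_n=\mathrm{Id}-\prod_{i\le n_0}(\mathrm{Id}-Q_i)=\mathrm{Id}.$$

Each $P_n$ that is nonzero on $L^p(Z)$ has at most $d$ factors different from the identity there, each of norm at most $2$. Summing over $n$ and over the cells gives the upper bound in property 3. For a finite set $I$, property 2 and Hölder's inequality give

$$\Big\|f-\sum_{n\in I}P_nf\Big\|_p^p\le(d+1)^{p-1}\sum_{n\notin I}\|P_nf\|_p^p .$$

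This proves unconditional convergence, and $I=\emptyset$ gives the lower bound. ∎

## 4. Proof of Proposition 2

We use the following standard facts about $A=A(\mathbb R^d)$.

**(E1)** [11, §§2.3.2, 2.3.3, 2.5.6, 2.7.1]

* The space $A$ is complete, and $\|\cdot\|_A^{\min(1,p,q)}$ is subadditive.
* There is a continuous seminorm $|\cdot|_*$ on the Schwartz space $\mathcal S$ with $\|v\|_A\le|v|_*$ and $|\langle u,v\rangle|\le\|u\|_A|v|_*$. If $q<\infty$, then $\mathcal S$ is dense in $A$.
* We have $A^s_{p,\infty}\subset A^{s-\delta}_{p,1}\subset A^{s-\delta}_{p,\infty}$ for $\delta>0$, and $F^0_{p,2}=L^p$ for $1<p<\infty$.
* If $A$ is admissible for a finite $m$, it embeds in the Sobolev space $F^{-m}_{r,2}$ for some $1<r<\infty$. Its elements can therefore be paired with $C_c^m$ functions.

**(E2)** [12, §§4.2.2, 4.3.2] Multiplication by a $C_c^\infty$ function is bounded on $A$. So is composition with a diffeomorphism of $\mathbb R^d$ that is affine outside a compact set.

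**(E3)** [9; 13, Theorem 3.12] Let $w^e_{j,k}=2^{jd/2}w^e(2^j\cdot-k)$ be the Meyer orthonormal basis, with real $w^e\in\mathcal S$. Here $j\ge j_0$, $k\in\mathbb Z^d$ and $e\in\{0,1\}^d$, with $e=0$ allowed only for $j=j_0$. Attach to $(j,e,k)$ the level $j$ and the cube $2^{-j}(k+[0,1)^d)$. Then the coefficient map is an isomorphism of $A$ onto $a$. Its inverse is given by the wavelet series, which converges unconditionally in $\mathcal S'$. (General $j_0$ reduces to $j_0=0$ by dilation.)

*Proof of Proposition 2.* Fix a real $\eta\in C_c^\infty(D_\varepsilon)$ equal to $1$ on $D$, and put $\Pi v=\sum_{l\in\mathbb Z^d}v(\cdot-4l)$. Let $\mu=(j,e,k)$ range over the indices with $2^{-j}k\in[-2,2)^d$. Define

$$g_\mu=\eta\,\Pi w_\mu,\qquad S_\mu=2^{-j-2}(k+[0,1)^d).$$

These are the cubes of (E3) dilated by $1/4$, which changes the sequence norm only by a constant factor.

*Boundedness.* Write $g_\mu=\eta w_\mu+\rho_\mu$. For $y\in D_\varepsilon$ and $l\ne0$ we have $|y-4l-2^{-j}k|_\infty\ge|l|_\infty/2$. Since $w^e\in\mathcal S$, every Schwartz seminorm of $\rho_\mu$ is $O(2^{-jL})$ for every $L$. By (E1),

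$$\|\rho_\mu\|_A\le C_L2^{-jL},\qquad|\langle u,\rho_\mu\rangle|\le C_L2^{-jL}\|u\|_A .$$

There are $O(2^{jd})$ indices of level $j$, and their unit vectors have $a$-norm $\asymp2^{j(s+d/2-d/p)}$. Taking $L$ large and summing a geometric series shows that $u\mapsto(\langle u,\rho_\mu\rangle)$ is bounded from $A$ to $a$, and that $c\mapsto\sum c_\mu\rho_\mu$ is bounded from $a$ to $A$. By (E2) and (E3), the same holds with $\eta w_\mu$ in place of $\rho_\mu$. Hence

$$\mathcal Cu=(\langle u,g_\mu\rangle)_\mu,\qquad\mathcal Rc=\sum_\mu c_\mu g_\mu$$

define bounded maps $\mathcal C:A\to a$ and $\mathcal R:a\to A$. If $q<\infty$, the tails of $c$ tend to zero in $a$ by dominated convergence, so the series $\mathcal Rc$ converges unconditionally in $A$.

*Reproduction.* Let $v\in\mathcal S$. By (E3) for $B^0_{1,1}$, the wavelet series of $v$ converges absolutely in $L^1$. Each Meyer wavelet is uniquely of the form $w_\mu(\cdot-4l)$. Periodizing the series term by term therefore gives

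$$\Pi v=\sum_\mu\langle v,\Pi w_\mu\rangle\,\Pi w_\mu\qquad\text{in }L^1_{\rm loc}.$$

Take $v=\eta u$ with $u\in\mathcal S$, and multiply by $\eta$. The translates $\eta(\cdot-4l)$ have disjoint supports, so $\mathcal{RC}u=\eta^2u$.

By density this identity holds for all $u\in A$ when $q<\infty$. For $q=\infty$, the identity and the required convergence follow from the embeddings in (E1). If $u$ is supported in $D$, then $u=\mathcal{RC}u$, and so $\|u\|_A\lesssim\|\mathcal Cu\|_a\lesssim\|u\|_A$. This proves (1). ∎

## 5. Proof of Theorem 3

Put

$$E_x^{(p)}=(T_x^{(p)})^{-1}P_x^{(p)},\qquad G_x^{(p)}=P_x^{(p)}T_x^{(p)},$$

so that $\psi^{(p)}_{x,\mu}=G_x^{(p)}g_\mu$. Since $P_x^{(p)}$ is localized on $\Omega_x$, these are H-operators, and $E_x^{(p)}f$ is always supported in $D$. Theorem 1 gives, for $f\in L^p(M)$,

$$(E_x^{(p)})^*=G_x^{(p')},\qquad\sum_xG_x^{(p)}E_x^{(p)}f=f,\qquad\sum_x\|E_x^{(p)}f\|_p^p\asymp\|f\|_p^p. \tag{4}$$

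Nothing else about the projections will be used. Write $c_x=(c_{x,\mu})_\mu$.

### Parts (a) and (b)

By (4), $c_{x,\mu}=\langle E_x^{(p)}f,g_\mu\rangle$. Apply (1) with $A=F^0_{p,2}=L^p$ and sum over $x$:

$$\|c\|_{(p)}:=\Big(\sum_x\|c_x\|_{f^0_{p,2}}^p\Big)^{1/p}\asymp\|f\|_p. \tag{5}$$

The $x$-th square function in (2) is the image under the isometry $T_x^{(p)}$ of the square function defining $\|c_x\|_{f^0_{p,2}}$. So (5) is exactly (2).

Since $|S_\mu|=\lambda^{-d}2^{-j_\mu d}$, the Cauchy–Schwarz and Hölder inequalities give, for any two sequences,

$$\sum_{x,\mu}|b_{x,\mu}b'_{x,\mu}|=\lambda^d\sum_x\int\sum_\mu2^{j_\mu d}|b_{x,\mu}b'_{x,\mu}|\mathbf 1_{S_\mu}\le\lambda^d\|b\|_{(p)}\|b'\|_{(p')} .$$

Take $b'_{x,\mu}=\langle v,\psi^{(p)}_{x,\mu}\rangle$ with $v\in L^{p'}(M)$, and use (5) for $p'$. By duality, every finitely supported $b$ satisfies

$$\Big\|\sum b_{x,\mu}\psi^{(p)}_{x,\mu}\Big\|_p\lesssim\|b\|_{(p)} .$$

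The tails of $c$ tend to zero in $\|\cdot\|_{(p)}$ by dominated convergence. Hence $\sum c_{x,\mu}\psi^{(p)}_{x,\mu}$ converges unconditionally. Summing first over $\mu$, by (1), and then over $x$, by (4), identifies the sum as $f$. For $p=2$, pairing this expansion with $f$ gives (a).

Now suppose that $M$ has bounded geometry. For a small fixed $r$, normal coordinates on balls of radius $3\sqrt d\,r$ have Jacobians uniformly bounded above and below [12, §7.2.1]. Take $\kappa_x=r^{-1}\exp_x^{-1}$, with $x$ in a maximal $r$-separated set. The balls $\Omega_x=B(x,r)$ cover $M$, and $T_x^{(p)}\mathbf 1_{S_\mu}\asymp\mathbf 1_{S_{x,\mu}}$ uniformly.

If $y\in\bigcup_\mu S_{x,\mu}$, then $B(x,r/2)\subset B(y,3\sqrt d\,r)$. The balls $B(x,r/2)$ are disjoint, so comparing volumes bounds the number of such $x$ independently of $y$. Thus only boundedly many of the square functions in (2) are nonzero at any point. Their $\ell^p$-sum and $\ell^2$-sum over $x$ are therefore pointwise comparable, and (2) becomes $\|f\|_p\asymp\|c\|_{f^0_{p,2}}$.

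### Part (c)

For compact $M$, the quasi-norm of $A(M)$ is $\sum_i\|(\beta_if)\circ\xi_i^{-1}\|_{A(\mathbb R^d)}$, where $(\xi_i)$ is a finite atlas and $(\beta_i)$ is a subordinate partition of unity. For Besov spaces this agrees with the definition by interpolation [12, §7.3.2].

*H-operators are bounded between the spaces $A(M)$ and $A(\mathbb R^d)$, for every $A$.* This is the usual coordinate invariance, and we recall the argument. By the definition of $A(M)$, it suffices to treat $u\mapsto\varphi\cdot(u\circ\Phi)$ on $\mathbb R^d$. Let $z\in\operatorname{supp}\varphi$, let $\ell$ be the first-order Taylor polynomial of $\Phi$ at $z$, and let $\zeta\in C_c^\infty(\mathbb R^d)$ equal $1$ near $0$. The map

$$\ell+\zeta\big((\cdot-z)/\delta\big)(\Phi-\ell)$$

agrees with $\Phi$ near $z$, is affine outside a compact set, and has derivative $\Phi'(z)+O(\delta)$ uniformly. For small $\delta$ it is therefore a diffeomorphism of $\mathbb R^d$. A finite partition of unity on $\operatorname{supp}\varphi$ and (E2) now give the claim.

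Write $E_x=E_x^{(2)}$ and $G_x=G_x^{(2)}$. The set $X$ is finite. By (4) and duality, $\sum_xG_xE_x=\mathrm{Id}$ on distributions, and $c_{x,\mu}=\langle E_xf,g_\mu\rangle$. For finite $m$, the last identity follows by approximating $g_\mu$ in $C^m$ by test functions. Therefore

$$\|f\|_{A(M)}\asymp\sum_x\|E_xf\|_{A(\mathbb R^d)}\asymp\sum_x\|c_x\|_a\asymp\|c\|_a .$$

The first equivalence uses the boundedness of $E_x$ and $G_x$. The second is (1). The third holds because $X$ is finite and $J\kappa_x\asymp1$ on the compact set $\kappa_x^{-1}([-1,1]^d)$.

Applying $G_x$ to the expansion (1) of $E_xf$ and summing over $x$ gives the $A$-convergent expansion of $f$. Finally, for the frame of Proposition 2 the synthesis map is $b\mapsto\sum_xG_x\mathcal Rb_x$, which is bounded. ∎

**Remark.** Section 3 is needed only because Theorem 3, like [3], builds the frame from projections. If one wants merely some frame with properties (a)–(c), the folklore device of taking roots of a partition of unity replaces that section.

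Let $(\beta_x)$ be the nonzero members of a partition of unity subordinate to $(\Omega_x)$. Put $\alpha_x=e^{-1/\beta_x}/\sum_ye^{-1/\beta_y}$, with $e^{-1/0}=0$. All positive powers of $\alpha_x$ are smooth. The H-operators

$$E_x^{(p)}f=(T_x^{(p)})^{-1}(\alpha_x^{1/p}f),\qquad G_x^{(p)}u=\alpha_x^{1/p'}T_x^{(p)}u$$

satisfy (4), with equality in the last relation. So Section 5 applies verbatim to the functions $G_x^{(p)}g_\mu$.
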